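\documentclass[12pt,oneside]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm,tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{conjecture}[lemma]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\rad}{\mathrm{rad}}
\newcommand{\pmin}{p_{\min}}
\newcommand{\ol}{\overline}

\begin{document}

\title[Minimal growth probability of 2D DLA]{Minimal growth probability of 2D DLA and the Lee--Stanley transition}
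\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the growth probabilities (i.e.\ the harmonic measure on the outer boundary) of Diffusion Limited Aggregation on $\Z^2$. Let $Z_N(q)$ be the expected sum of the $(-q)$-th powers of the positive growth probabilities of the $N$-particle cluster. We prove that for every sufficiently large fixed $q$,
\[
\exp\big(cqN^{1/2}\big)\le Z_N(q)\le \exp\big(N^{2/3+o(1)}\big),
\]
and we obtain similar bounds for clusters of a given radius. This establishes the breakdown of multifractal scaling predicted by Lee and Stanley (1988), and disproves the power law for all averaged negative moments proposed by Harris (1989) and by Harris and Cohen (1990). The lower bound comes from a coupling that inserts a tunnel along an arm of the cluster at a cost that is only exponential in its length.
\end{abstract}

\maketitle
\tableofcontents

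\section{Introduction}

This paper concerns the smallest growth probabilities of Diffusion Limited Aggregation (DLA) on the square lattice, and their effect on the moments that define its multifractal spectrum.

We begin by recalling the model of Witten and Sander \cite{WS}. An \emph{aggregate} is a finite, non-empty, connected subset of $\Z^2$. For $A\subset\Z^2$, let $\partial A$ be the set of sites outside $A$ with a neighbor in $A$, and let $\ol A:=A\cup\partial A$. Let $\{S_j\}_{j\ge0}$ be a simple random walk, with law $\PP_x$ when started from $x$, and let $\tau_K:=\inf\{j\ge0:S_j\in K\}$. The \emph{growth probability} of an aggregate $A$ at a site $y$ is the harmonic measure
\begin{equation}
p_A(y):=\lim_{|x|\to\infty}\PP_x\big(S_{\tau_{\ol A}}=y\big)
\end{equation}
(see \cite[Section 6.6]{LL} for the existence of the limit). It is a probability measure on $\partial A$. DLA is the Markov chain with $A_1=\{0\}$ and $A_{N+1}=A_N\cup\{y_N\}$, where $y_N$ is sampled from $p_{A_N}$. We write $\bP$ and $\bE$ for its law and expectation. We also set $\rad(A):=\max_{x\in A}\|x\|_\infty$ and $N_L:=\min\{N:\rad(A_N)\ge L\}$.

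Much of the rigorous work on DLA rests on estimates for the largest growth probabilities. Kesten \cite{K1,K2} used a discrete Beurling estimate to show that $\rad(A_N)=O(N^{2/3})$, and Losev and Smirnov \cite{LoS} gave another proof through the increments of the capacity. In a different direction, Eberz-Wagner \cite{EW} showed that the cluster has infinitely many holes, and Dembo and Junge \cite{DJ} recently proved that its edge boundary grows linearly. Far less is known about
\[
\pmin(A):=\min\{p_A(y):p_A(y)>0\}.
\]
For deterministic $N$-point sets, the least positive harmonic measure is exponentially small in $N$. This was proved by Calvert, Ganguly and Hammond \cite{CGH} for connected sets and by Cai, Kozma, Procaccia and Zhang \cite{CKPZ} in general. Cai, Procaccia and Zhang \cite{CPZ} found the exact rate, which is attained by a long spiral tunnel. These results do not say how likely DLA is to build a tunnel.

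That likelihood matters for the multifractal description of DLA (see e.g.\ \cite{HMP}), which postulates that the moments
\begin{equation}
M_q(A):=\sum\nolimits_{y:\,p_A(y)>0}[p_A(y)]^{-q}
\end{equation}
behave like powers of the size of the cluster. For $q>0$ they are called negative moments. Their averages at fixed mass and at fixed radius are
\begin{equation}
Z_N(q):=\bE\big[M_q(A_N)\big]\quad\text{and}\quad \widehat Z_L(q):=\bE\big[M_q(A_{N_L})\big].
\end{equation}
A tunnel of length $k$ contributes a factor exponential in $qk$ to $M_q$, but clusters with long tunnels are rare. This leads to the following question:
\begin{center}
\textit{Do the averaged negative moments of DLA obey power laws?}
\end{center}
Opposite answers have been proposed. From an exact enumeration of clusters in small cells, Lee and Stanley \cite{LS} predicted a phase transition: beyond a finite value of $q$, the averaged moment no longer scales as a power of the linear size. (For the cluster grown from a point, the counterpart of their partition function is $\widehat Z_L$.) Blumenfeld and Aharony \cite{BA} also predicted a breakdown of scaling, caused by channel-shaped fjords. In contrast, Harris \cite{H} and Harris and Cohen \cite{HC} argued that such channels are too improbable to matter, and proposed that all averaged negative moments obey power laws. In particular, this would give
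\begin{equation}\label{harris}
Z_N(q)\le N^{O(1)}\quad\text{for every fixed } q>0.
\end{equation}
Later simulations \cite{ASSZ,JLMP,S} examined sampled clusters, and so do not see the rare events that may dominate these averages. To our knowledge the question has remained open. Our main result shows that the transition of Lee and Stanley occurs, and that (\ref{harris}) is false.

\begin{theorem}\label{thm1}
There exist $q_0,c>0$, and a constant $C_q$ for each $q>0$, such that for all $q\ge q_0$ and all sufficiently large $N$ and $L$,
\begin{align}
\exp\big(cq\sqrt N\big)&\le Z_N(q)\le \exp\big(C_qN^{2/3}\ln^{1/3}(N)\big),\\
\exp(cqL)&\le \widehat Z_L(q)\le \exp\big(C_qL^{4/3}\ln^{1/3}(L)\big).
\end{align}
The upper bounds hold for every $q>0$.
\end{theorem}

The lower bounds follow from a tail estimate for $\pmin$.

\begin{theorem}\label{thm2}
There exist $C,c>0$ such that for all sufficiently large $N$ and $L$,
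\begin{align}
\bP\big(\pmin(A_N)\le e^{-s}\big)&\ge e^{-Cs},\quad \forall\, 0\le s\le c\sqrt N,\\
\bP\big(\pmin(A_{N_L})\le e^{-s}\big)&\ge e^{-Cs},\quad \forall\, 0\le s\le cL.
\end{align}
\end{theorem}

\begin{remark}
The exponents $\frac12$ and $\frac23$ in Theorem \ref{thm1} are also those in the best known lower and upper bounds for $\rad(A_N)$. By Markov's inequality and the Borel--Cantelli lemma, the upper bound implies that almost surely $\pmin(A_N)\ge\exp(-CN^{2/3}\ln^{1/3}(N))$ for all large $N$. Thus DLA stays far from the deterministic worst case.
\end{remark}

\subsection{Location of the transition}

The quantity $Z_N(q)$ increases with $q$, and $Z_N(0)\le 4N$. Hence, by Theorem \ref{thm1}, there is a critical value $q_c\in[0,\infty)$ such that $Z_N(q)$ is polynomially bounded for $q<q_c$ and is not for $q>q_c$. Our proof gives only a very large upper bound for $q_c$, and we do not determine whether $q_c$ is positive. The picture in \cite{BA} corresponds to $q_c=0$. On the other hand, $q_c>0$ would imply that $\pmin(A_N)$ is typically only polynomially small, as the simulations in \cite{JLMP} suggest. We expect the latter.

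\begin{conjecture}
$q_c>0$.
\end{conjecture}

\textbf{Conventions for constants.} The letters $C,C',c,\dots$ stand for positive constants that may change from line to line, whereas $C_1$ and $\theta$ keep their values once fixed. All constants are absolute, except that $C_q$ may depend on $q$. We write $f\lesssim g$ or $g\gtrsim f$ for $f\le Cg$, and $f\asymp g$ if both $f\lesssim g$ and $g\lesssim f$.

\section{Proof outline of Theorem \ref{thm1}}

For the upper bounds, we follow the Green's function at a fixed site as the cluster grows. By planarity, a new particle either cuts this site off from infinity or lowers the Green's function there by a bounded factor. A capacity estimate shows that only $O(\epsilon^{-2}\ln N)$ of the first $N$ particles land at sites of growth probability above $\epsilon$. The other particles cause an expected relative loss of $O(\epsilon)$ per step. Optimizing in $\epsilon$ gives the exponent $\frac23$.

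The lower bounds take most of the work. We have to produce a tunnel of length $k$, open to infinity, with probability $e^{-Ck}$. Prescribing the positions of $k$ consecutive particles costs at least a factor $e^{-ck\ln k}$, which outweighs the gain for every $q$. So the rest of the cluster must be allowed to grow while the tunnel is built. But then other branches may overtake the tunnel and screen it, and too little is known about DLA to rule this out directly. Instead, we place the tunnel along an arm that is not overtaken.

\textbf{Select an arm} (Step 1 in Section \ref{sec_lower}). We run a reference DLA and trace its outermost point back through $k$ blocks of side $5$. As in Kesten's path counting \cite{K2}, there are only $e^{O(k)}$ possible routes. Hence some fixed route is followed with probability $e^{-O(k)}$.

\textbf{Replace the arm by a tunnel} (Step 2 in Section \ref{sec_lower}). We keep the reference cluster outside these blocks, and put two walls inside them. The walls may obstruct walkers that are heading elsewhere. However, the walls stay within bounded distance of the reference cluster, which is connected. In the plane this yields a dichotomy: either the destination of a walker is sealed off, in which case that particle has no effect on later growth, or the walker can be diverted at a bounded cost for each visit near the walls. Comparing harmonic measures through planar bypasses is the method of \cite{CKPZ,CPZ}. Here we need a version in which the cost depends on the number of visits, and not on the size of the obstacle.

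\textbf{Couple the two clusters} (Steps 3 and 4 in Section \ref{sec_lower}). A walker near the walls has a uniformly positive chance of sticking nearby, where there are only $O(k)$ sites. So all the walkers together make only $O(k)$ such visits. This allows a second DLA to imitate the reference outside the blocks, and to build the walls just ahead of the arm, with probability $e^{-O(k)}$.

\subsection{Organization of the paper}

Section \ref{sec_pre} contains notation and the bypass lemma. The upper bounds are proved in Section \ref{sec_upper}. Section \ref{sec_lower} derives Theorem \ref{thm2} and the lower bounds from Lemmas \ref{lem_rates} and \ref{lem_route}, which are proved in Sections \ref{sec_compare} and \ref{sec_reference} respectively.

\section{Preliminaries}\label{sec_pre}

\subsection{Basic notations}
\begin{itemize}
\item \textbf{Paths.} We write $x\sim y$ for adjacent sites and $\mathbf d$ for the graph distance. All paths are nearest-neighbor paths. For a path $\pi$, $|\pi\cap K|$ is the number of distinct sites of $K$ that it visits.
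\item \textbf{Ring.} The ring of a site $z$ is the cycle of eight sites $\{w:\|w-z\|_\infty=1\}$.
\item \textbf{Exterior.} For an aggregate $A$, $\Omega(A)$ is the infinite component of $\Z^2\setminus\ol A$. Note that $\partial\Omega(A)\subset\partial A$.
\item \textbf{Thickening.} An aggregate $F$ is a thickening of an aggregate $A\subset F$ if every site of $F$ is joined to $A$ by a path in $F$ with at most $30$ steps.
\item \textbf{Walker.} A walker is a simple random walk started from the harmonic measure (from infinity) of a box that contains all finite sets under consideration in its interior. Its law is $\PP_\infty$. By the strong Markov property, $p_A$ is the law of $S_{\tau_{\ol A}}$ under $\PP_\infty$.
\end{itemize}

\subsection{Properties of the Green's function}

Let $G_A(x,z)=G_A(z,x)$ be the expected number of visits to $z$ strictly before $\tau_{\ol A}$ under $\PP_x$. Let $g_A(z):=\lim_{|x|\to\infty}G_A(x,z)$, which is the same expectation under $\PP_\infty$. The function $g_A$ is harmonic outside $\ol A$, positive on $\Omega(A)$ and zero elsewhere. Decomposing according to the last step of the walker gives
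\begin{equation}\label{p_g}
p_A(y)=\tfrac14\sum\nolimits_{u\sim y}g_A(u),\quad\forall y\notin\Omega(A).
\end{equation}
Thus $p_A(y)>0$ if and only if $y\in\partial\Omega(A)$. Both $g_A$ and $p_A$ depend on $A$ only through $\Omega(A)$.

For aggregates $A\subset F$, we apply the strong Markov property at $\tau_{\ol F}$ to $G_A(x,z)$ and to $G_A(z,x)$, and let $|x|\to\infty$. This gives
\begin{equation}\label{difference}
g_A(z)-g_F(z)=\sum\nolimits_v p_F(v)G_A(v,z)=\EE_z\big[g_A(S_{\tau_{\ol F}})\big].
\end{equation}
In particular, $g_F\le g_A$ everywhere, and $p_F\le p_A$ on $\partial A$.

We use two classical estimates. First, $g_{\{0\}}$ is bounded by the potential kernel, so that (see \cite[Sections 4.4 and 4.6]{LL})
\begin{equation}\label{log}
g_{\{0\}}(z)\lesssim\ln(2+|z|).
\end{equation}
Second, the discrete Beurling estimate \cite{K1} states that in a connected subset of $\Z^2$ of diameter $r\ge1$, every site has harmonic measure at most $Cr^{-1/2}$. Hence, for every aggregate $A$,
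\begin{equation}\label{beurling}
\max\nolimits_y p_A(y)\lesssim|A|^{-1/4}.
\end{equation}

\subsection{Bypasses in the plane}

The next lemma is a standard planarity fact, of the kind behind the marginal vertices of \cite{CKPZ,CPZ}.

\begin{lemma}\label{lem_ring}
Let $K\subset\Z^2$ be connected and $z\notin K$. If two neighbors $u\neq v$ of $z$ are joined by a path avoiding $K\cup\{z\}$, then one of the two arcs of the ring of $z$ between $u$ and $v$ avoids $K$.
\end{lemma}
\begin{proof}
Take the path to be self-avoiding and close it through $z$, obtaining a simple loop disjoint from $K$. The edges $\{z,u\}$ and $\{z,v\}$ split the four faces at $z$ into two groups, which lie on different sides of the loop. The sites of one arc are corners of faces in the first group, and those of the other arc are corners of faces in the second. If both arcs met $K$, then $K$ would have sites on both sides of the loop, contradicting its connectivity.
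\end{proof}

\begin{lemma}\label{lem_bypass}
Let $A$ be an aggregate, and let $K\supset A$ be a set each of whose sites is joined to $A$ by a path in $K$ with at most $31$ steps. Let $\pi$ be a path avoiding $A$ whose endpoints lie in the same component $O$ of $\Z^2\setminus K$. Then these endpoints are joined by a path in $O$ with at most $|\pi\cap O|+C|\pi\cap K|$ sites.
\end{lemma}
\begin{proof}
Divide $K\setminus A$ into at most $124$ rounds according to the distance to $A$ within $K$ and the residue class modulo $2\Z^2$. Order the rounds by increasing distance, and add their sites to $A$ one at a time. All the intermediate sets are connected.

Starting from a loop-erasure of $\pi$, we maintain a self-avoiding path with the given endpoints that avoids the current set. Suppose the site $z$ being added lies on this path, between $u$ and $v$. Then $u$ and $v$ remain connected after the addition: go from $u$ back to the first endpoint, through $O$ to the other endpoint, and from there back to $v$. By Lemma \ref{lem_ring}, we may replace $z$ by an arc of its ring. We then erase loops.

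The ring of $z$ contains no site of the same round. So every site created in a round is at $\ell^\infty$-distance $1$ from a site of $K$ that was on the path at the start of that round. By induction, every site of the final path belongs to $\pi$ or is within $\ell^\infty$-distance $124$ of $\pi\cap K$. The final path avoids $K$, and therefore lies in $O$.
\end{proof}

\begin{lemma}\label{lem_harnack}
Let $F$ be a thickening of $A$. If $u,v\in\Omega(F)$ are joined by a path with at most $60$ sites that avoids $A$, then $g_F(u)\asymp g_F(v)$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem_bypass} with $K=\ol F$, the two sites are joined by a path of bounded length in $\Omega(F)$. The non-negative harmonic function $g_F$ changes by a factor of at most $4$ along each step.
\end{proof}

Taking $F=A$, we see that $g_A$ has comparable values at all the neighbors in $\Omega(A)$ of a site $y\in\partial A$. Hence, by (\ref{p_g}),
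\begin{equation}\label{p_asymp_g}
p_A(y)\asymp g_A(u)\quad\text{whenever } y\in\partial A,\ u\in\Omega(A)\text{ and }u\sim y.
\end{equation}
A walk started in $\Omega(A)$ almost surely visits such a site $u$ before hitting $\ol A$. Therefore, by optional stopping,
\begin{equation}\label{pmin_g}
\pmin(A)\lesssim g_A(z),\quad\forall z\in\Omega(A).
\end{equation}

\section{Proof of the upper bounds in Theorem \ref{thm1}}\label{sec_upper}

For an aggregate $A$ and sites $y\in\partial A$ and $z\in\Omega(A)$, set
\[
r_A(y,z):=g_{A\cup\{y\}}(z)/g_A(z)\in[0,1].
\]
The first item below is a form of the vertex-removal stability of \cite{CKPZ} for connected sets. The second bounds the average effect of a new particle.

\begin{lemma}\label{lem_step}
For every aggregate $A$ and $z\in\Omega(A)$:
\begin{enumerate}
\item for each $y\in\partial A$, either $r_A(y,z)=0$ or $r_A(y,z)\ge c$;
\item for each $\epsilon>0$, one has $\sum_{y\in\partial A:\,p_A(y)\le\epsilon}p_A(y)[1-r_A(y,z)]\le C\epsilon$.
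\end{enumerate}
\end{lemma}
\begin{proof}
For Item (1), let $F:=A\cup\{y\}$ and suppose that $z\in\Omega(F)$. The set $D:=\ol F\setminus\ol A$ consists of neighbors of $y$. Let $E$ be the set of sites of $\Omega(F)$ adjacent to $D$. If $E=\emptyset$, then $r_A(y,z)=1$ by (\ref{difference}). Otherwise, let $m:=\min_Eg_F$ and $h:=\PP_z(\tau_E<\tau_{\ol F})$. Any two sites of $E$ are joined through $y$ by a path of four steps avoiding $A$, so $g_F\asymp m$ on $E$ by Lemma \ref{lem_harnack}. For $v\in D$, it follows from (\ref{p_g}) that $p_F(v)\lesssim m$. Also $G_A(z,v)\le hG_A(v,v)\le4h$, since $v\sim y$. Thus (\ref{difference}) and optional stopping give
\[
g_A(z)-g_F(z)\lesssim mh\le g_F(z),
\]
which proves Item (1).

For Item (2), write $g=g_A$ and $b=4\epsilon$. Let $\Gamma$ be the set of $u\in\Omega(A)$ that are adjacent to $\partial A$ and satisfy $g(u)\le b$. By (\ref{difference}),
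\[
g(z)[1-r_A(y,z)]\le\sum\nolimits_{u\sim y}G_A(z,u)g(u).
\]
If $p_A(y)\le\epsilon$, then all neighbors of $y$ in $\Omega(A)$ belong to $\Gamma$, by (\ref{p_g}). In view of (\ref{p_asymp_g}), it is therefore enough to prove that
\begin{equation}\label{square}
\sum\nolimits_{u\in\Gamma}G_A(z,u)[g(u)]^2\le8b\,g(z).
\end{equation}
Let $\phi(t):=2bt-t^2$ for $0\le t\le b$ and $\phi(t):=b^2$ for $t>b$. For $u\in\Omega(A)$, the harmonicity of $g$ shows that $\phi(g(u))-\frac14\sum_{v\sim u}\phi(g(v))$ equals
\[
\tfrac14\sum\nolimits_{v\sim u}\big[\phi(g(u))+\phi'(g(u))(g(v)-g(u))-\phi(g(v))\big].
\]
Each bracket is non-negative by concavity. If $u\in\Gamma$, then some neighbor $v$ has $g(v)=0$, and its bracket equals $[g(u)]^2$. Summing along the walk from $z$ until $\tau_{\ol A}$, and using $\phi\ge0$, we get $\phi(g(z))\ge\frac14\sum_{u\in\Gamma}G_A(z,u)[g(u)]^2$. Since $\phi(t)\le2bt$, this proves (\ref{square}).
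\end{proof}

Item (2) and (\ref{beurling}) have a consequence that we will need in Section \ref{sec_lower}: for all sufficiently large $n$ and every $z$,
\begin{equation}\label{keep_open}
\bP\big(z\in\Omega(A_{n+1})\mid A_1,\dots,A_n\big)\ge\tfrac12\quad\text{on }\{z\in\Omega(A_n)\}.
\end{equation}

The next estimate is due to Losev and Smirnov \cite{LoS}, following an observation of Halsey. We include the short proof.

\begin{lemma}\label{lem_cap}
Almost surely, $\sum_{n<N}[p_{A_n}(y_n)]^2\le C\ln(N)$ for all $N\ge2$.
\end{lemma}
\begin{proof}
For aggregates $A\subset F$, (\ref{difference}) gives
\[
\kappa(A,F):=\lim_{|z|\to\infty}[g_A(z)-g_F(z)]=\sum\nolimits_vp_F(v)g_A(v).
\]
Hence $\sum_{n<N}\kappa(A_n,A_{n+1})=\kappa(A_1,A_N)\lesssim\ln(N)$ by (\ref{log}). Now let $F=A\cup\{y\}$ with $y\in\partial A$, and let $D=\ol F\setminus\ol A$. We have $g_A\ge p_F$ on $D$. A walker that enters $\ol A$ at $y$ must enter $\ol F$ in $D$, so $\sum_{v\in D}p_F(v)\ge p_A(y)$. As $|D|\le3$, the Cauchy--Schwarz inequality gives $\kappa(A,F)\ge\frac13[p_A(y)]^2$.
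\end{proof}

We now prove the upper bounds. Fix $q>0$ and $N\ge2$, and let $\epsilon:=(\ln(N)/N)^{1/3}$. Set $\xi_n(z):=[r_{A_n}(y_n,z)]^{-q}$ if $z\in\Omega(A_{n+1})$ and $p_{A_n}(y_n)\le\epsilon$, and set $\xi_n(z):=1$ otherwise. Since $r^{-q}\le1+C_q(1-r)$ for $r\in[c,1]$, Lemma \ref{lem_step} gives $\bE[\xi_n(z)\mid A_1,\dots,A_n]\le1+C_q\epsilon$. Consequently,
\begin{equation}\label{xi}
\bE\Big[\prod\nolimits_{n<N}\xi_n(z)\Big]\le e^{C_qN\epsilon}.
\end{equation}
By Lemma \ref{lem_cap}, at most $C\epsilon^{-2}\ln(N)=CN\epsilon$ indices $n<N$ have $p_{A_n}(y_n)>\epsilon$. Moreover, $g_{A_1}\ge c$ on $\Omega(A_1)$ by (\ref{pmin_g}). So by Item (1) of Lemma \ref{lem_step},
\[
[g_{A_m}(z)]^{-q}\le e^{C_qN\epsilon}\prod\nolimits_{n<N}\xi_n(z),\quad\forall m\le N\text{ and }z\in\Omega(A_m).
\]
By (\ref{p_g}), $M_q(A_m)$ is at most $4^{q+1}$ times the sum of the left-hand side over all $z\in\Omega(A_m)$ with $\|z\|_\infty\le N+1$. Together with (\ref{xi}), this yields
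\[
\bE\big[\max\nolimits_{m\le N}M_q(A_m)\big]\le\exp\big(C_qN^{2/3}\ln^{1/3}(N)\big).
\]
Since $N_L\le(2L+1)^2$, both upper bounds in Theorem \ref{thm1} follow. \qed

\section{Proof of the lower bounds in Theorem \ref{thm1}}\label{sec_lower}

In this section we prove Theorem \ref{thm2}, and then the lower bounds in Theorem \ref{thm1}, assuming two lemmas whose proofs are deferred.

For $v\in\Z^2$, the \emph{block} with center $5v$ is $5v+\{-2,\dots,2\}^2$, and its \emph{level} is $\|v\|_\infty$. Two blocks are adjacent if their indices $v$ are. The \emph{rim} of a block is the cycle of its $16$ outermost sites. Its \emph{door} towards an adjacent block consists of the three middle sites of the side facing that block.

Let $\{R_t\}_{t\ge0}$ be a DLA in continuous time, which we call the \emph{reference process}. It starts from $\{0\}$, and at each time of a Poisson process of rate one an independent walker is run instantaneously and attached. Its filtration $\{\cF_t\}$ records the paths of the walkers. In Steps 1--3 we fix integers $n$ and $k\ge10$ with $\ln(n)\le k\le n$, and a stopping time $\sigma$ such that almost surely
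\begin{equation}\label{sigma}
|R_\sigma|\le n\quad\text{and}\quad R_\sigma\text{ meets a block of level at least }k.
\end{equation}
The reference process is only used up to time $\sigma$, so all of its walkers can be started from one large box.

\medskip
\textbf{Step 1: select an arm.}

\begin{definition}[route]
A route is a sequence $\gamma=(x,Q_1,\dots,Q_{k+1})$, where the $Q_i$ are distinct blocks, consecutive ones are adjacent, and $x\in[-n,n]^2$ is a site adjacent to $Q_1$ and outside $\cT:=Q_1\cup\dots\cup Q_{k+1}$. Let $T_0$ be the first time that $x\in R_t$, and let $T_i$ be the first time that $R_t$ meets $Q_i$. We say that $\gamma$ is \emph{followed}, and denote this event by $\mathsf F_\gamma$, if
\begin{enumerate}
\item $T_0<T_1<\dots<T_k\le\sigma$;
\item $Q_k$ has the largest level among the blocks meeting $R_\sigma$, and $Q_{k+1}$ has a larger level than $Q_k$.
\end{enumerate}
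\end{definition}

Almost surely, some route is followed. Indeed, choose $Q_k$ and $Q_{k+1}$ as in Condition (2). Given $Q_i$ not containing the origin, the first particle in $Q_i$ is adjacent to an earlier particle, which lies in an adjacent block. For $i\ge2$ call that block $Q_{i-1}$, and for $i=1$ call that particle $x$. The level drops by at most one each time, so by (\ref{sigma}) none of $Q_k,\dots,Q_1$ contains the origin. The times $T_i$ are strictly increasing, so the blocks are distinct and $x\notin\cT$.

There are at most $2(2n+1)^24^k\le e^{5k}$ routes. Hence we may fix, from now on, a deterministic route $\gamma$ with
\begin{equation}\label{follow}
\bP(\mathsf F_\gamma)\ge e^{-5k}.
\end{equation}
Extend $Q_k,Q_{k+1}$ in a straight line to blocks $Q_{k+2},Q_{k+3},\dots$, whose levels keep increasing. On $\mathsf F_\gamma$, no block $Q_j$ with $j>k$ meets $R_\sigma$. Let $o_j$ be the center of $Q_j$. The \emph{axis} is the infinite path made of the straight segments joining $o_1,o_2,\dots$ in turn.

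For $1\le i\le k+1$, an aggregate $R$ is in \emph{phase $i$} if it contains $x$, meets each of $Q_1,\dots,Q_{i-1}$, and meets none of $Q_i,\dots,Q_{k+1}$. On $\mathsf F_\gamma$, the reference process is in phase $i$ during $[T_{i-1},T_i)$ for $i\le k$, and in phase $k+1$ during $[T_k,\sigma]$.

\medskip
\textbf{Step 2: replace the arm by a tunnel.} For $1\le i\le k$, the \emph{wall} of $Q_i$ is its rim without its doors towards $Q_{i+1}$ and (if $i\ge2$) $Q_{i-1}$. For $2\le i\le k+1$, the \emph{entrance} of $Q_i$ is its door towards $Q_{i-1}$. We denote the middle site of this entrance by $e_i$, and call the two corners of $Q_i$ beside the entrance its \emph{posts}. The block $Q_1$ has no posts. Define the batches (see Figure \ref{fig})
\[
\cW_i:=\big(\text{wall of }Q_i\text{ without its posts}\big)\cup\big(\text{posts of }Q_{i+1}\big),\quad1\le i\le k,
\]
and $\cW_{k+1}:=\emptyset$. Then $|\cW_1|=15$, and $|\cW_i|=10$ for $2\le i\le k$.

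The wall of $Q_1$ is an arc containing a neighbor of $x$. Every later wall consists of two arcs, each containing a post, and the posts are adjacent to the previous wall. So we can list the sites of $\cW_1,\dots,\cW_k$, batch after batch, in such a way that each one is adjacent to $x$ or to an earlier one. We fix such a list.

\begin{figure}[ht]
\begin{tikzpicture}[scale=0.45]
\draw[gray] (-2.5,-2.5) rectangle (2.5,2.5);
\draw[gray] (2.5,-2.5) rectangle (7.5,2.5);
\draw[gray] (2.5,2.5) rectangle (7.5,7.5);
\foreach \a in {-2,...,3} {\fill (\a,2) circle (0.22); \fill (\a,-2) circle (0.22);}
\foreach \b in {-1,0,1} {\fill (-2,\b) circle (0.22);}
\foreach \a in {4,...,7} {\draw (\a,-2) circle (0.22);}
\foreach \b in {-1,...,3} {\draw (7,\b) circle (0.22);}
\draw (3,3) circle (0.22);
\draw[dashed,->] (0,0) -- (5,0) -- (5,8.3);
\fill (0,0) circle (0.1); \fill (3,0) circle (0.1); \fill (5,3) circle (0.1);
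\node at (-3.1,1) {$x$}; \node at (0,-0.7) {$o_1$};
\node at (3.2,-0.7) {$e_2$}; \node at (5.8,3.2) {$e_3$};
\node at (0,-3.3) {$Q_1$}; \node at (5,-3.3) {$Q_2$}; \node at (8.5,5) {$Q_3$};
\end{tikzpicture}
\caption{The batches $\cW_1$ (black) and $\cW_2$ (white), and the axis (dashed).}\label{fig}
\end{figure}

\begin{definition}[state]
A state of phase $i$ is a pair $(R,W)$, where $R$ is an aggregate in phase $i$ and $W$ is an initial segment of the list with
\[
\cW_1\cup\dots\cup\cW_{i-1}\subset W\subset\cW_1\cup\dots\cup\cW_i.
\]
Its \emph{modified cluster} is $F=F(R,W):=(R\setminus\cT)\cup W$. A site $y$ is \emph{visible} if $y\notin\cT$ and $p_F(y)>0$.
\end{definition}

We record three observations about a state of phase $i$.
\begin{enumerate}
\item[(O1)] Every site of $Q_1\cup\dots\cup Q_{i-1}$ with a neighbor outside $\cT$ belongs to $W$. Since $R$ and $W\cup\{x\}$ are connected, it follows that $F$ is an aggregate. It also follows that $\partial R\setminus\cT\subset\partial F$.
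\item[(O2)] For $2\le l\le i$, let $D_l$ be the union of $Q_1,\dots,Q_{l-1}$ and the entrance of $Q_l$. The two sites of this entrance other than $e_l$ are adjacent to posts, and so lie in $\partial F$. Hence exactly one edge joins $D_l\setminus\ol F$ to the complement of $D_l$, namely the edge from $e_l$ to the interior of $Q_l$.
\item[(O3)] The sites of the axis and their neighbors are interior sites or door sites of the blocks $Q_j$, and none of them is in a batch. So if $R$ meets no $Q_j$ with $j>k$, the axis lies in $\Omega(F)$.
\end{enumerate}
By (O2) and the maximum principle, $g_F\le g_F(e_l)$ on $D_l$. For $2\le l<i$, the site $e_l$ has two neighbors in $\partial F$ and the other two in $D_{l+1}$, so $g_F(e_l)\le\frac12g_F(e_{l+1})$. Also $g_F(e_i)\le4$ by (\ref{p_g}). Therefore, in any state of phase $i\ge2$,
\begin{equation}\label{decay}
g_F(o_1)\le2^{4-i}.
\end{equation}

We next compare the growth of $R$ with that of $F$. Let
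\[
\cN(R):=\{z:\mathbf d(z,\cT)\le2\text{ and }\mathbf d(z,R)\le40\}.
\]
For a walker, let $Y:=S_{\tau_{\ol R}}$, and let $V$ be its number of \emph{contacts}, that is, of times $j<\tau_{\ol R}$ with $S_j\in\cN(R)$. Set $\beta(R):=\PP_\infty(V\ge1)$. If $R$ is in phase $i\le k$, we also set
\[
R^+:=R\cup Q_1\cup\dots\cup Q_i\cup\cW_i\quad\text{and}\quad\alpha(R):=g_{R^+}(o_{i+1}).
\]
For all other $R$, let $\alpha(R):=0$. The following lemma is proved in Section \ref{sec_compare}.

\begin{lemma}\label{lem_rates}
There is an absolute constant $\theta\in(0,1)$ such that for every state $(R,W)$ of phase $i$:
\begin{enumerate}
\item $\EE_\infty[\theta^V;Y=y]\le p_F(y)$ for every visible $y$, and $Y$ is visible whenever $V=0$;
\item for $w\in\cW_i\setminus W$, either $p_F(w)=0$ or $p_F(w)\ge\theta\alpha(R)$;
\item if $\alpha(R)>0$, then $\EE_\infty[\theta^V;Y\in Q_i]\le\alpha(R)$.
\end{enumerate}
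\end{lemma}

Let $V_\gamma$ be the total number of contacts made by the walkers of the reference process up to time $\sigma$, where each walker is considered with the aggregate present at its arrival. Let
\[
U_\gamma:=\int_0^\sigma\beta(R_t)\,dt\quad\text{and}\quad I_i:=\int_{T_{i-1}}^{T_i}\alpha(R_t)\,dt,\quad1\le i\le k.
\]
The next lemma, proved in Section \ref{sec_reference}, says that contacts are few and that there is enough time to build the walls.

\begin{lemma}\label{lem_route}
There is an absolute constant $C_1$ such that $\bP(\mathsf G)\ge e^{-6k}$, where
\[
\mathsf G:=\mathsf F_\gamma\cap\Big\{V_\gamma\le C_1k,\ \ U_\gamma\le C_1k,\ \ \prod\nolimits_{1\le i\le k}(I_i\wedge1)\ge e^{-C_1k}\Big\}.
\]
\end{lemma}

\medskip
\textbf{Step 3: couple the two clusters.} We now construct a second continuous-time DLA $\{B_t\}$, together with a process $\{W_t\}$. The construction never affects the reference process. It may \emph{fail}. After a failure, and in any case after time $\sigma$, we let $B$ continue as a DLA with fresh randomness.

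Up to and including the first time that $R_t$ meets $\cT\cup\{x\}$, set $B_t:=R_t$ and $W_t:=\emptyset$. If $(R_t,\emptyset)$ is not a state at that time, the construction fails. Otherwise it is a state of phase $1$ with $F=R_t=B_t$. From then on, until failure, $(R,W)$ will be a state whose modified cluster satisfies
\begin{equation}\label{invariant}
\Omega(B)=\Omega(F),\quad\text{and hence}\quad g_B=g_F\ \text{ and }\ p_B=p_F.
\end{equation}
In a state of phase $i$ there are three kinds of moves.
\begin{enumerate}
\item[(a)] When a reference walker is attached at $Y$ after $V$ contacts, toss a coin that shows heads with probability $\theta^V$. If it shows heads and $Y$ is visible, add $Y$ to $B$. The construction fails if the coin shows tails, or if $(R\cup\{Y\},W)$ is not a state.
\item[(b)] A clock rings at rate $\theta\alpha(R)$. When it rings and $\cW_i\not\subset W$, add the next site $w$ of the list to $W$. Add $w$ to $B$ as well if $p_F(w)>0$.
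\item[(c)] By Items (1) and (2) of Lemma \ref{lem_rates}, moves (a) and (b) add each site $y$ to $B$ at a rate $p_F(y)-\delta(y)$ with $\delta(y)\ge0$. Every walker without contacts adds a site to $B$, so $\sum_y\delta(y)\le\beta(R)$. Let an alarm ring at rate $\beta(R)$. When it rings, the construction fails, and we add at most one site to $B$, choosing $y$ with probability $\delta(y)/\beta(R)$.
\end{enumerate}

We check that (\ref{invariant}) is preserved. A move that does not fail either changes neither $F$ nor $B$, or adds to $F$ one site $y$, which lies in $\partial F$ by (O1) and the choice of the list. If $p_F(y)=0$, then $y$ has no neighbor in $\Omega(F)$, so both $\Omega(F)$ and $B$ are unchanged. If $p_F(y)>0$, then $y$ is added to both sets, and both exteriors become the infinite component of $\Omega(F)\setminus\ol{\{y\}}$.

Thus, given the whole past of the construction, $B$ always gains each site $y$ at rate $p_B(y)$. So $\{B_t\}$ is a continuous-time DLA, and its jump chain has the law of $\{A_N\}$.

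Let $\mathsf S$ be the event that $\mathsf G$ occurs and the construction does not fail up to time $\sigma$. The rates of the clock and the alarm depend only on the reference process. Given that process and its walkers, we may therefore take the coins, the clock and the alarm to be independent, the last two being Poisson processes. On $\mathsf G$, there is no failure if all the coins show heads, the alarm is silent until $\sigma$, and the clock rings at least $15$ times in each interval $(T_{i-1},T_i)$. A Poisson variable with mean $\theta I$ is at least $15$ with probability at least $c(I\wedge1)^{15}$. Hence Lemma \ref{lem_route} gives
\begin{equation}\label{success}
\bP(\mathsf S)\ge\bE\Big[\theta^{V_\gamma}e^{-U_\gamma}\prod\nolimits_{1\le i\le k}c(I_i\wedge1)^{15};\ \mathsf G\Big]\ge e^{-Ck}.
\end{equation}
On $\mathsf S$, it follows from (O3), (\ref{decay}) and (\ref{invariant}) that
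\begin{equation}\label{tunnel}
0<g_{B_t}(o_1)\le2^{5-k},\quad\forall t\in[T_{k-2},\sigma].
\end{equation}
Moreover, every reference particle that is not added to $B$ comes from a walker with a contact. So on $\mathsf S$,
\begin{equation}\label{count}
|R_\sigma|-C_1k\le|B_\sigma|\le|R_\sigma|+15k.
\end{equation}

\medskip
\textbf{Step 4: conclusion.} We first treat clusters of a given large radius $L$. Choose the integer $\ell$ with $|L-5\ell|\le2$. Let $\sigma$ be the first time that $R_t$ meets a block of level $\ell$, and let $n:=(10\ell)^2$. Steps 1--3 apply to every integer $k\in[3\ln(L),\ell]$.

On $\mathsf S$ we have $T_k=\sigma$. Since the exterior of an aggregate determines its radius, $B_t$ has the same radius as the modified cluster. Before time $T_{k-2}$, that cluster is contained in $R_t\cup Q_1\cup\dots\cup Q_{k-1}$, hence in blocks of level less than $\ell$, and its radius is less than $L$. At time $\sigma$ it contains the corners of $Q_k$, and its radius is at least $L$. So $B$ first reaches radius $L$ during $[T_{k-2},\sigma]$. By (\ref{pmin_g}), (\ref{success}) and (\ref{tunnel}),
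\begin{equation}\label{tail_L}
\bP\big(\pmin(A_{N_L})\le C2^{-k}\big)\ge e^{-Ck}.
\end{equation}

Next, let $N$ be large and let $k\in[\ln(N),\frac1{20}\sqrt N]$ be an integer. Take $n:=N-15k$, and let $\sigma$ be the first time that $|R_t|=n$. The blocks of level less than $k$ contain fewer than $N/4<n$ sites, so (\ref{sigma}) holds. By (\ref{success})--(\ref{count}), with probability at least $e^{-Ck}$ there is an integer $m\in[N-(C_1+15)k,N]$ such that
\[
0<g_{A_m}(o_1)\le2^{5-k}.
\]
The first such $m$ is a stopping time. By (\ref{keep_open}), $o_1$ remains in the exterior from then until step $N$ with conditional probability at least $2^{-(C_1+15)k}$. As the Green's function can only decrease, (\ref{pmin_g}) gives
\begin{equation}\label{tail_N}
\bP\big(\pmin(A_N)\le C2^{-k}\big)\ge e^{-Ck}.
\end{equation}

Taking $k=\lceil3s\rceil$ in (\ref{tail_N}) and (\ref{tail_L}) proves Theorem \ref{thm2} for $s\ge\frac12\ln(N)$ and $s\ge\ln(L)$ respectively. For smaller $s$ the events in that theorem are certain. Indeed, the top site of $\ol A$ in any column meeting $A$ has positive growth probability, and likewise for rows. Hence $\pmin(A_N)\le N^{-1/2}$ and $\pmin(A_{N_L})\le L^{-1}$. This completes the proof of Theorem \ref{thm2}.

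Finally, $M_q(A)\ge[\pmin(A)]^{-q}$. With $C$ and $c$ as in Theorem \ref{thm2} and $q\ge q_0:=2C$, we obtain
\[
Z_N(q)\ge e^{(q-C)c\sqrt N}\ge e^{cq\sqrt N/2}\quad\text{and}\quad\widehat Z_L(q)\ge e^{(q-C)cL}\ge e^{cqL/2}.
\]
These are the lower bounds in Theorem \ref{thm1}. \qed

\section{Comparison of growth probabilities}\label{sec_compare}

This section proves Lemma \ref{lem_rates}. The main tool is the following proposition. It says that if a target remains accessible after a thickening, then the effect of the new obstacles is no worse than a fixed penalty for each visit near them.

\begin{proposition}\label{prop_compare}
The following holds for all $\theta>0$ below some absolute constant. Let $H$ be a thickening of an aggregate $R$, and let $z\in\Omega(H)\cup\partial\Omega(H)$. Let $\cN$ be a finite set containing all sites within distance $2$ of $H\setminus R$. Let $Q\ni z$ be a connected set of at most $50$ sites, disjoint from $R$, such that either $Q=\{z\}$ or $\ol Q\subset\cN$. Let $V$ be the number of visits to $\cN$ strictly before $\tau_{\ol R}$. Then
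\begin{equation}\label{compare}
\EE_\infty\big[\theta^V;S_{\tau_{\ol R}}\in Q\big]\le\PP_\infty\big(\tau_{\{z\}}<\tau_{\ol H\setminus\{z\}}\big).
\end{equation}
\end{proposition}

The right-hand side equals $p_H(z)$ if $z\in\partial\Omega(H)$, and is at most $g_H(z)$ if $z\in\Omega(H)$.

\begin{proof}[Proof of Lemma \ref{lem_rates} assuming Proposition \ref{prop_compare}]
For Item (1), let
\[
H:=F\cup Q_1\cup\dots\cup Q_{i-1}=R\cup W\cup Q_1\cup\dots\cup Q_{i-1}.
\]
Each site of $Q_l$ with $l<i$ is joined to $R$ within $Q_l$ in at most $8$ steps. The set $W$ has at most $15$ sites outside these blocks, and each is joined through $W$ to one of these blocks or to $x$. So $H$ is a thickening of $R$. Since $H\setminus R$ and $W$ are subsets of $\cT\cap H$, the set $\cN(R)$ contains all sites within distance $2$ of them.

Let $y$ be visible. We claim that $y\in\partial\Omega(H)$. If $i=1$, then $H=F$ and there is nothing to prove. If $i\ge2$, take an infinite self-avoiding path in $\Omega(F)$ starting at a neighbor of $y$. Since $y\notin\cT$, (O2) shows that this path does not start in $D_i$. It cannot enter $D_i$ later, as it would have to leave along the same edge. The sites of $H\setminus F$ are non-wall sites of $Q_1,\dots,Q_{i-1}$, so $\ol H\setminus\ol F\subset D_i$. Hence the path lies in $\Omega(H)$, which proves the claim. Proposition \ref{prop_compare} with $Q=\{y\}$ now gives
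\[
\EE_\infty[\theta^V;Y=y]\le p_H(y)\le p_F(y).
\]
Now suppose that $V=0$. Before $\tau_{\ol R}$ the walker avoids $\ol R\cup\ol W\supset\ol F$, so it stays in $\Omega(F)$. Its last site before $Y$ is at distance $2$ from $R$ and is not in $\cN(R)$, so $Y\notin\cT$. By (O1), $Y\in\partial F$. Therefore $Y\in\partial\Omega(F)$, and $Y$ is visible.

For Item (2), we may assume that $\alpha(R)>0$ and $p_F(w)>0$. Since $F\subset R^+$, we have $g_F(o_{i+1})\ge\alpha(R)>0$. Choose $v\in\Omega(F)$ with $v\sim w$. The aggregate $F$ is a thickening of $F_0:=F(R,\cW_1\cup\dots\cup\cW_{i-1})$, and $F_0$ meets $Q_i\cup Q_{i+1}$ only in the posts of $Q_i$. So $v$ is joined to $o_{i+1}$, through $w$, by a path with at most $51$ sites that avoids $F_0$. By (\ref{p_g}) and Lemma \ref{lem_harnack},
\[
p_F(w)\ge\tfrac14g_F(v)\gtrsim g_F(o_{i+1})\ge\alpha(R).
\]
This gives Item (2) when $\theta$ is small enough.

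For Item (3), note that $Q_i$ is adjacent to $x$ or to $Q_{i-1}$. Hence $R^+$ is a thickening of $R$, and $\cN(R)$ contains all sites within distance $2$ of $Q_1\cup\dots\cup Q_{i+1}$. We conclude by applying Proposition \ref{prop_compare} with $H=R^+$, $z=o_{i+1}$ and $Q=Q_i\cup Q_{i+1}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_compare}]
Let $K:=\ol H\setminus\{z\}$, and let $O$ be the infinite component of $\Z^2\setminus K$. It contains $z$ and $\Omega(H)$. Since $z\notin H$, Lemma \ref{lem_bypass} applies to $R\subset K$. The function $f(u):=\PP_u(\tau_{\{z\}}<\tau_K)$ is superharmonic on $O$, vanishes on $K$, and satisfies $f(z)=1$. Define $\widetilde f:=f$ on $O\setminus\ol R$ and $\widetilde f:=\mathbf 1_Q$ on $\ol R$.

Start a walk at $u\in O\setminus\ol R$. Let $\zeta:=\inf\{j\ge1:S_j\in O\cup\ol R\}$, and let $V'$ be the number of visits to $\cN$ at times $0\le j<\zeta$. We claim that
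\begin{equation}\label{super}
\EE_u\big[\theta^{V'}\widetilde f(S_\zeta)\big]\le f(u).
\end{equation}

\textbf{Case (a): $u\notin\cN$.} Then no neighbor of $u$ lies in $\ol H\setminus\ol R$ or in $Q\setminus\{z\}$. Thus $\zeta=1$ and $\widetilde f(S_1)=f(S_1)$, and (\ref{super}) holds because $f$ is superharmonic.

\textbf{Case (b): $u\in\cN$.} Then $V'\ge1$. We show that the random variable in (\ref{super}) never exceeds $f(u)$. Suppose that $\widetilde f(S_\zeta)>0$. Let $\pi$ be the path $(S_0,\dots,S_\zeta)$. If $S_\zeta\in\ol R$, then $S_\zeta\in Q$, and we extend $\pi$ inside $Q$ to $z$. In either case $\pi$ avoids $R$ and ends at a site $u'\in O$ with $f(u')=\widetilde f(S_\zeta)$.

The sites $S_1,\dots,S_{\zeta-1}$ are not in $O$, and those of them in $K$ lie in $\ol H\setminus\ol R\subset\cN$. Hence
\[
|\pi\cap O|+|\pi\cap K|\le V'+50\le51V'.
\]
By Lemma \ref{lem_bypass}, $u$ and $u'$ are joined by a path in $O$ with at most $CV'$ steps. Since $f$ is non-negative and superharmonic, $f(u)\ge4^{-CV'}f(u')$. This proves (\ref{super}) for $\theta\le4^{-C}$.

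We now iterate (\ref{super}) over the successive visits to $O\cup\ol R$, up to the almost surely finite time $\tau_{\ol R}$. By the strong Markov property and Fatou's lemma,
\[
\EE_u\big[\theta^V;S_{\tau_{\ol R}}\in Q\big]\le f(u),\quad\forall u\in O\setminus\ol R.
\]
Averaging over the starting point of a walker gives (\ref{compare}).
\end{proof}

\section{Estimates along a route}\label{sec_reference}

It remains to prove Lemma \ref{lem_route}. We bound $V_\gamma$, $U_\gamma$ and the product of the $I_i\wedge1$ in turn, each outside an event of probability at most $e^{-7k}$.

\subsection{The number of contacts}

Read the steps of the reference walkers in chronological order, and group the contacts into trials as follows. A trial starts at a contact that is not part of an earlier trial. It lasts for $40$ steps, or until the walker is attached if that happens sooner. It succeeds if the walker is attached during it.

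A trial starts within distance $40$ of the current aggregate, so it succeeds with conditional probability at least $4^{-40}$ given the past. A success adds a new site within distance $42$ of $\cT$, so there are at most $Ck$ successes in total. Hence the probability of having more than $m$ trials is at most the probability that a binomial variable with parameters $m$ and $4^{-40}$ does not exceed $Ck$. By the Chernoff bound, this is at most $e^{-7k}$ for $m=C'k$ with a large integer $C'$. Each trial contains at most $41$ contacts. Therefore,
\begin{equation}\label{bound_V}
\bP(V_\gamma>41C'k)\le e^{-7k}.
\end{equation}

Let $J_t$ be the number of walkers up to time $t$ that make at least one contact. This counting process has intensity $\beta(R_{t-})$, so
\[
\exp\Big((1-e^{-1})\int_0^{t\wedge\sigma}\beta(R_s)\,ds-J_{t\wedge\sigma}\Big)
\]
is a non-negative martingale started at $1$. Since $J_\sigma\le V_\gamma$ and $1-e^{-1}>\frac12$, Fatou's lemma and Markov's inequality give
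\begin{equation}\label{bound_U}
\bP(U_\gamma>2V_\gamma+14k)\le e^{-7k}.
\end{equation}

\subsection{The time available for the walls}

For $1\le i\le k$, let $\mathsf E_i$ be the event that $T_{i-1}<T_i\le\sigma$ and that, for all $t\in[T_{i-1},T_i)$, $R_t$ is in phase $i$ and $\alpha(R_t)>0$. We have $\mathsf F_\gamma\subset\mathsf E_i$. Indeed, on $\mathsf F_\gamma$ and in phase $i$, the part of the axis from $o_{i+1}$ onwards avoids $\ol{R_t^+}$, as in (O3).

Let $V_i$ be the number of contacts of the walker arriving at time $T_i$, and set
\[
X_i:=\theta^{V_i}(I_i\wedge1)^{-1/2}\ \text{ on }\mathsf E_i,\qquad X_i:=0\ \text{ otherwise}.
\]
Write $I_i(t):=\int_{T_{i-1}}^t\alpha(R_s)\,ds$. If $I_i>1$, then $X_i\le1$. For the remaining case, we use the compensation formula for the Poisson process of walkers, together with Item (3) of Lemma \ref{lem_rates}. On $\{T_{i-1}<T_i\wedge\sigma\}$ this gives
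\begin{align*}
\bE\big[X_i\mid\cF_{T_{i-1}}\big]
&\le1+\bE\Big[\int_{T_{i-1}}^{T_i\wedge\sigma}\frac{\alpha(R_t)}{\sqrt{I_i(t)}}\,\mathbf 1_{\{0<I_i(t)\le1\}}\,dt\ \Big|\ \cF_{T_{i-1}}\Big]\\
&\le1+\int_0^1\frac{da}{\sqrt a}=3.
\end{align*}
Off that event, $X_i=0$. The product $X_1\cdots X_{i-1}$ vanishes unless $T_0<\dots<T_{i-1}$, and is $\cF_{T_{i-1}}$-measurable. By induction $\bE[X_1\cdots X_k]\le3^k$, and so
\begin{equation}\label{bound_X}
\bP\big(X_1\cdots X_k>e^{9k}\big)\le e^{-7k}.
\end{equation}

Suppose that $\mathsf F_\gamma$ occurs and that none of the events in (\ref{bound_V}), (\ref{bound_U}) and (\ref{bound_X}) does. Then $V_\gamma$ and $U_\gamma$ are at most $Ck$. Since $\sum_iV_i\le V_\gamma$, we also have
\[
\prod\nolimits_{1\le i\le k}(I_i\wedge1)\ge\theta^{2V_\gamma}e^{-18k}\ge e^{-Ck}.
\]
So $\mathsf G$ occurs, provided that $C_1$ is large enough. By (\ref{follow}),
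\[
\bP(\mathsf G)\ge e^{-5k}-3e^{-7k}\ge e^{-6k}.
\]
This proves Lemma \ref{lem_route}, and completes the proofs of Theorems \ref{thm1} and \ref{thm2}. \qed

\end{document}
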